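# Approximate leave-one-out cross-validation for arbitrary convex penalties beyond Gaussian designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the proportional regime, Bellec proved that approximate leave-one-out cross-validation (ALO) is within $O(n^{-1/2})$ of exact leave-one-out for Gaussian designs, strongly convex penalties and bounded scores. We prove the same rate for independent non-Gaussian rows that have smooth densities and satisfy a log-Sobolev inequality. A Poincaré inequality suffices for bounded scores and Lipschitz test functions. Coordinates may be dependent, rows may have different laws, and scores may be unbounded. We also treat penalties that are not strongly convex, including the Lasso. Finally, we show that the rate $n^{-1/2}$ is optimal and that the theorem is false for Rademacher designs.

## 1. Introduction

### 1.1 Three corrections

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. Let $X\in\mathbb R^{n\times p}$ have rows $x_i^T$, and let
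$$\hat b=\arg\min_b\ \sum_{i=1}^n\ell_i(x_i^Tb)+R(b).$$
Let $b^{(i)}$ be the minimizer with the $i$-th loss removed. Put
$$t_i=x_i^T\hat b,\qquad s_i=\ell_i'(t_i),\qquad d_i=\ell_i''(t_i),\qquad D=\operatorname{diag}(d_i),\qquad q=-X^Ts,$$
with $d_i=0$ where the second derivative does not exist.

If $R$ is strongly convex, the gradient $G=\nabla R^*$ of its conjugate is Lipschitz, and $\hat b=G(q)$. A *Jacobian field* of $R$ is a Borel map $B$ into positive semidefinite matrices such that, for every $q$,
$$G(q+h)=G(q)+B(q)h+o(|h|),\qquad h\in\mathcal F(q).$$
Here $\mathcal F(q)$ has the largest dimension among the subspaces along which $G$ is differentiable at $q$. In particular $B=\nabla G$ wherever $\nabla G$ exists. The ALO matrix is
$$\hat A=(I+B(q)X^TDX)^{-1}B(q).\tag{1}$$

This definition comes from [2], which constructs such a field for every finite strongly convex $R$. In the notation of [2], $B=\overline H_{\rm der}^{\dagger}$ and $\hat A=A_{\rm der}$. That field satisfies $B\preceq I/a$ when $R$ is $a$-strongly convex. It gives the usual matrices for $C^2$ penalties, the elastic net and the group Lasso.

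With $\Sigma_i=\operatorname{Cov}(x_i)$, the exact, ALO and mean-field weights are
$$W_i^*=\frac{x_i^T(b^{(i)}-\hat b)}{s_i},\qquad W_i=\frac{x_i^T\hat Ax_i}{1-d_ix_i^T\hat Ax_i},\qquad \gamma_i=\operatorname{tr}(\Sigma_i\hat A).$$
If $s_i=0$ then $b^{(i)}=\hat b$, and we set $W_i^*=\gamma_i$. For test functions $g_i=g(\cdot,y_i)$, the leave-one-out criterion is
$$\mathrm{LOO}=\frac1n\sum_i g_i(t_i+s_iW_i^*).$$
The criteria $\mathrm{ALO}$ and $\mathrm{MF}$ replace $W_i^*$ by $W_i$ and by $\gamma_i$.

### 1.2 The best previous results

Rad and Maleki [4] analyzed smooth problems, and Auddy et al. [5] the elastic net. Bellec [1] proved an $n^{-1/2}$ bound for Gaussian rows and three families of strongly convex penalties.

The strongest general result I know is Bellec's sequel [2]. It assumes iid $N(0,\Sigma)$ rows, a single-index response, bounded 1-Lipschitz scores, and any finite strongly convex penalty minimized at zero. It proves
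$$\mathbb E|\mathrm{ALO}-\mathrm{LOO}|+\mathbb E|\mathrm{MF}-\mathrm{LOO}|\le Cn^{-1/2},$$
together with a mean squared error of $C/n$ for the predictions.

Lin et al. [3] allow unbounded scores with three moments, for Gaussian rows and a ridge plus block-separable penalty. They bound by $Cn^{-1/2}\log^{3/2}(en)$ the error made by restricting the refits to the active set.

Non-Gaussian work includes leave-one-out expansions for smooth ridge problems [7], universality for independent entries [8], and an asymptotic description of regularized estimators under a Poincaré inequality [9]. To my knowledge, no guarantee for ALO with general nonsmooth penalties was known in this regime outside Gaussian designs.

### 1.3 New results

Fix $K\ge1$ and an integer $k\ge0$, and let $p\le Kn$.

**(A1) Design.** The rows are independent, and $x_i$ has density $e^{-V_i}$ with $V_i\in C^2(\mathbb R^p)$. For all locally Lipschitz $f$,
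$$\nabla^2V_i\preceq KI,\qquad |\mathbb Ex_i|\le K,\qquad \operatorname{Var}f(x_i)\le K\,\mathbb E|\nabla f(x_i)|^2 .$$

**(A2) Penalty.** $R:\mathbb R^p\to\mathbb R\cup\{+\infty\}$ is closed, proper, $(n/K)$-strongly convex and minimized at $0$. It has a Jacobian field $B\preceq (K/n)I$.

**(A3) Loss.** $\ell_i(t)=L_i(t,P_Ux_i)$, where $L_i$ is Borel and $P_U$ projects onto a fixed subspace $U$ of dimension at most $k$. Each $\ell_i$ is convex with a 1-Lipschitz derivative.

We sometimes add the log-Sobolev inequality:

**(LS)** $\operatorname{Ent}f(x_i)^2\le 2K\,\mathbb E|\nabla f(x_i)|^2$ for all $i$ and all locally Lipschitz $f$.

Constants $C$ depend only on $K$, $k$ and any other fixed parameters in the statement.

**Theorem 1.** Under (A1)–(A3):

- **(a)** $\mathbb E\sum_i(W_i^*-\gamma_i)^2\le C$.
- **(b)** $\mathbb E\sum_i\big(|W_i-\gamma_i|+|W_i-\gamma_i|^2\big)\le C\sqrt n$.
- **(c)** If (LS) also holds, $\mathbb E\sum_i(W_i-\gamma_i)^2\le C$.

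Theorem 1 needs no bound or moment condition on the scores.

**Corollary 2.** Assume (A1)–(A3) and $|g_i(t)-g_i(t')|\le|t-t'|(1+|t|+|t'|)$. Suppose $\frac1n\sum_i\mathbb E|\ell_i'(0)|^{m+\varepsilon}\le K$ for some $m\ge4$ and $\varepsilon>0$. Then
$$\mathbb E|\mathrm{MF}-\mathrm{LOO}|\le Cn^{-1/2},\qquad \mathbb E|\mathrm{ALO}-\mathrm{LOO}|\le Cn^{-1/2+1/m}.$$
The second bound improves to $Cn^{-1/2}$ if (LS) holds. It also improves to $Cn^{-1/2}$ if $|\ell_i'|\le1$ and the $g_i$ are 1-Lipschitz.

Three reductions widen the scope.

1. *Covariance.* The weights are invariant under linear changes of coordinates, so the assumptions are needed only after whitening.
2. *Noise and latent classes.* The assumptions need only hold conditionally on an auxiliary variable, with $\Sigma_i$ the conditional covariance. This covers responses $y_i=f_i(P_Ux_i,\varepsilon_i)$ with arbitrary noise independent of $X$. It also covers mixture models.
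3. *Shift.* If $R$ is minimized at $b_*\ne0$, translate $b$ by $b_*$ and add $b_*$ to $U$. Theorem 1 then applies with $k+1$.

Gaussian rows and $k=1$ recover the bounds of [2] and Corollaries 4.1 and 5.1 of [1]. New designs covered by (A1) include:

- centered independent coordinates that satisfy (A1) in dimension one, such as logistic variables;
- centered densities with $K^{-1}I\preceq\nabla^2V\preceq KI$, which satisfy (LS);
- centered Lipschitz images of a standard Gaussian vector, plus independent isotropic Gaussian noise of any fixed variance, which satisfy (LS);
- all isotropic log-concave densities with $\nabla^2V\preceq KI$, by the recent proof of the KLS conjecture [15].

The rows need not share a law. If they come from $N(0,I)$ and $N(0,4I)$, the correct weights are near $\operatorname{tr}\hat A$ and $4\operatorname{tr}\hat A$. ALO finds both without knowing the classes.

Next, let $R$ be finite and merely convex. Take a Jacobian field $B\preceq I/n$ of $R+\frac n2|\cdot|^2$, and use the proximal form of ALO [6]:
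$$q=n\hat b-X^Ts,\qquad \hat A=\big(I+B(q)(X^TDX-nI)\big)^{-1}B(q).\tag{2}$$
For the Lasso, $nB$ is the projection onto the support $\hat S$, and $\hat A$ is the usual $(X_{\hat S}^TDX_{\hat S})^{-1}$.

**Theorem 3 (no strong convexity).** Assume (A1) and (A3). Suppose the losses are $C^2$ with $\ell_i''(t)\ge\beta(|t|)$ for a fixed positive nonincreasing function $\beta$. Let $\mathcal C$ be a nonempty closed set, and let $\mathcal D$ be a closed cone containing $\mathcal C-\mathcal C$. Suppose that:

- for a fixed $\delta\in(0,1)$ and all $\epsilon\in(0,1)$, the unit vectors of $\mathcal D$ have an $\epsilon$-net of size at most $e^{Kn}\epsilon^{-(1-\delta)n}$;
- either $\beta$ is constant, or $\mathcal C\subset\{|b|\le K\}$.

Then there is an event $\Omega_0$ with $\mathbb P(\Omega_0^c)\le Ce^{-\sqrt n/C}$ and the following property. Let $\Omega$ be the part of $\Omega_0$ where minimizers $\hat b,b^{(1)},\dots,b^{(n)}$ exist in $\mathcal C$ and $\operatorname{ran}B(q)\subset\mathcal D$. On $\Omega$ these minimizers are unique in $\mathcal C$ and (2) is well defined. Statements (a)–(c) hold with $1_\Omega$ inside the expectations.

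After enlarging $K$, this covers the following cases.

- *Least squares with any convex penalty and $p\le(1-\delta)n$.* Take $\mathcal C=\mathcal D=\mathbb R^p$. Then $\Omega=\Omega_0$.
- *The Lasso with $p\le Kn$,* on the event that all supports have size at most $(1-\delta)n/2$. For the penalty $\lambda\|b\|_1$, the optimality conditions bound every support size by $\|X\|^2|y|^2/\lambda^2$. So the event has high probability if $|y|=O(\sqrt n)$ and $\lambda\ge C\sqrt n$.
- *Logistic regression with any convex penalty, or none, and $p\le(1-\delta)n$,* on the event that the fits have norm at most $K$.

**Proposition 4 (limits).** Let $p=n$, $\ell_i(t)=-t$ and $g_i(t)=t$. In each case below there is a smooth separable penalty, minimized at $0$, with $nI\preceq\nabla^2R\preceq3nI$ and the stated property.

1. For iid $N(0,1)$ entries, $\mathbb E|\mathrm{ALO}-\mathrm{LOO}|\ge cn^{-1/2}$ for large $n$, with $c>0$ absolute.
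2. For iid Rademacher entries, $\mathrm{LOO}-\mathrm{ALO}=1/3$ for every realization.

So the rate $n^{-1/2}$ in [1], [2] and Corollary 2 is optimal. Also, (A1) cannot be replaced by the assumption of iid sub-Gaussian entries.

**Method.** The proofs in [1, 2] compute the conditional law of a Gaussian design given the fit. We instead exchange most of the design with an independent copy, leaving the fit unchanged (Section 4). For the exact weights, we combine a Stein kernel for one row with a second-order Stein inequality for the whole design (Section 3).

## 2. Tools

Let $\rho(X)$ be the matrix with rows $\nabla V_i(x_i)^T$, and put
$$\chi=\chi(X)=1+\frac{\|X\|+\|\rho(X)\|}{\sqrt n}.$$

**Lemma 5.** Assume (A1).

1. $\Sigma_i\preceq KI$. For 1-Lipschitz $f$, $\mathbb E\exp(|f(x_i)-\mathbb Ef(x_i)|/C)\le2$. For locally Lipschitz $f$, $\mathbb E(f-\mathbb Ef)^4\le C\,\mathbb E|\nabla f|^4$.
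2. There is $C_0$ with $\mathbb P(\chi>C_0)\le Ce^{-\sqrt n/C}$. Moreover $\mathbb E\chi^r\le C_r$ for every $r$.
3. A density $e^{-V}$ on $\mathbb R^r$ with $V\in C^2$ and $\nabla^2V\preceq KI$ is bounded by $K^{r/2}$. Under this density, every locally Lipschitz vector field $F$ satisfies
$$\mathbb E(\operatorname{div}F-\langle\nabla V,F\rangle)^2\le K\,\mathbb E|F|^2+\mathbb E\|\nabla F\|_F^2.\tag{3}$$
4. Let $z$ have the law of $x_i$. There is a matrix field $\tau(z)$ with $\mathbb E\tau=\Sigma_i$ and $\mathbb E|\tau^T\theta|^2\le K^2|\theta|^2$ for all $\theta$. For every Lipschitz $f:\mathbb R^p\to\mathbb R^p$ with symmetric Jacobian,
$$\mathbb E(z-\mathbb Ez)^Tf(z)=\mathbb E\operatorname{tr}(\tau(z)\nabla f(z)).$$

*Proof.* Part 1 lists standard consequences of the Poincaré inequality [14, Chapter 4].

For part 2 we use the following case of [13, Theorem 1]. Suppose $N$ independent vectors in $\mathbb R^N$ have uniformly subexponential one-dimensional marginals, and all have length $O(\sqrt N)$ with probability at least $1-e^{-\sqrt N}$. Then their matrix has norm $O(\sqrt N)$ with probability at least $1-2e^{-c\sqrt N}$. By part 1, this applies to $X$ padded with zeros.

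Next, $V_i(x-\theta)\le V_i(x)-\theta^T\nabla V_i(x)+K|\theta|^2/2$ and $\int e^{-V_i(x-\theta)}dx=1$ give
$$\mathbb Ee^{\theta^T\nabla V_i(x_i)}\le e^{K|\theta|^2/2}.$$
The usual net argument gives $\mathbb P(\|\rho(X)\|>C\sqrt n)\le e^{-n}$. The Frobenius norms of $X$ and $\rho(X)$ have moments polynomial in $n$, so Cauchy–Schwarz bounds the moments of $\chi$.

For part 3, Taylor's bound gives
$$1\ge e^{-V(x)}\int e^{-h^T\nabla V(x)-K|h|^2/2}\,dh\ge e^{-V(x)}(2\pi/K)^{r/2}.$$
For smooth compactly supported $F$, two integrations by parts show that the left side of (3) equals $\mathbb E\langle F,\nabla^2V\,F\rangle+\mathbb E\operatorname{tr}[(\nabla F)^2]$. This is the second-order Stein identity; see [12]. Mollification, cutoff and Fatou's lemma give (3) in general.

Part 4 is the construction of Courtade, Fathi and Pananjady [11]. By Poincaré, the functional $\nabla\varphi\mapsto\mathbb E[\theta^T(z-\mathbb Ez)\varphi(z)]$ has norm at most $K|\theta|$ on the $L^2$ closure of gradients of Lipschitz functions. Its Riesz representative is linear in $\theta$; call it $\tau^T\theta$. Apply this to the coordinates of $f$ and to linear functions $\varphi$. ∎

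Write $P=I-P_U$ and $\mathcal E=\{E\in\mathbb R^{n\times p}:EP_U=0\}$. A *slice* is a translate of $\mathcal E$. The losses are constant on each slice. The conditional density of $X$ on a slice satisfies the hypothesis of Lemma 5(3). We write $df[E]$ for the derivative of $f$ in a direction $E\in\mathcal E$.

The next inequality is a standard monotonicity estimate; compare [16].

**Lemma 6.** Fix the losses. Let $b$ minimize $\sum_l\ell_l(x_l^Tb)+R(b)+v^Tb$, with scores $s$. Let $b',s'$ correspond to $(X+E,v+h)$. Then
$$\frac nK|b'-b|^2+|s'-s|^2\le\frac Kn|E^Ts+h|^2+|Eb|^2.\tag{4}$$

*Proof.* Put $X'=X+E$. Since $-X^Ts-v\in\partial R(b)$, and likewise for $b'$, strong convexity gives
$$\tfrac nK|b'-b|^2\le-\big(X'^T(s'-s)+E^Ts+h\big)^T(b'-b).$$
Since each $\ell_l'$ is nondecreasing and 1-Lipschitz,
$$|s'-s|^2\le(s'-s)^T\big(X'(b'-b)+Eb\big).$$
Add the two inequalities and apply Cauchy–Schwarz. ∎

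In particular, $\hat b$ and $s$ are locally Lipschitz on each slice. Let $s^0=(\ell_i'(0))_i$ and $\kappa=|s^0|$, which are constant on the slice. The zero design has fit $0$ and scores $s^0$, so (4) gives the first bound below:
$$\sqrt n|\hat b|+|s|\le C\chi\kappa,\qquad \kappa\le C\chi^2|s|.\tag{5}$$
The second follows from $\kappa\le|s|+|X\hat b|$ and $|\hat b|=|G(q)|\le K|X^Ts|/n$. Similar bounds appear in [3].

Put $\Theta(X)=(XP_U,\hat b,s,X\hat b,X^Ts)$. The proof of Theorem 1 uses only two properties of $\hat A$.

**(H1)** $\hat A=(I+BX^TDX)^{-1}B$, where $B$ and $D$ are Borel functions of $\Theta(X)$ and $0\preceq B\preceq(K/n)I$.

**(H2)** $d\hat b[sw^T]=-|s|^2\hat Aw$ for all $w$ in a subspace of $U^\perp$ whose codimension in $\mathbb R^p$ is at most $2k+2$.

Property (H1) holds by definition. It implies $0\preceq\hat A\preceq(K/n)I$, because
$$\hat A=B^{1/2}(I+B^{1/2}X^TDXB^{1/2})^{-1}B^{1/2}.$$
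Property (H2) is a finite-rank comparison of the kind used in [2].

**Lemma 7.** (H2) holds almost everywhere on each slice.

*Proof.* Take a point where $\hat b$ and $s$ are differentiable. We may assume $s\ne0$.

First, $ds=D\,dt$. Indeed, if $dt_l[E]=0$, then $ds_l[E]=0$ because $\ell_l'$ is Lipschitz. If $dt_l[E]\ne0$, then $\ell_l'$ is differentiable at $t_l$ with derivative $ds_l[E]/dt_l[E]$.

Let $w\in\mathcal W=(U+\mathbb R\hat b)^\perp$ and $E=sw^T$. Then
$$dq[E]=-|s|^2w-X^TDX\,d\hat b[E],\qquad G(q+dq[E])=\hat b+d\hat b[E]+o(|w|).\tag{6}$$
The second identity holds because $\hat b=G(q)$ and $G$ is Lipschitz.

If $dq[E]=0$, then (6) gives $d\hat b[E]=0$ and hence $w=0$. So $w\mapsto dq[sw^T]$ is injective on $\mathcal W$. By (6), $G$ is differentiable along its range. Maximality gives $\dim\mathcal F(q)\ge p-k-1$.

The $w\in\mathcal W$ with $dq[sw^T]\in\mathcal F(q)$ therefore form a subspace of codimension at most $2k+2$. For these $w$ we have $d\hat b[E]=B\,dq[E]$. Substituting (6) proves (H2). ∎

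## 3. The exact weights: proof of Theorem 1(a)

Fix $i$. Let $\tilde b(v)=\tilde b(X,v)$ minimize $\sum_{l\ne i}\ell_l(x_l^Tb)+R(b)+v^Tb$. Then
$$b^{(i)}=\tilde b(0),\qquad \hat b=\tilde b(s_ix_i).$$
The map $v\mapsto-\tilde b(v)$ is the gradient of a convex function and is $(K/n)$-Lipschitz. Its Jacobian $\tilde A(v)$ is symmetric, with $0\preceq\tilde A\preceq(K/n)I$.

Let $z$ have the law of $x_i$ and be independent of $X$. For $\sigma\ne0$, put
$$\psi_\sigma(z)=\frac{z^T(\tilde b(0)-\tilde b(\sigma z))}{\sigma},\qquad \bar\psi_\sigma=\mathbb E_z\psi_\sigma(z),$$
and set $\psi_0=\bar\psi_0=0$. These functions do not depend on row $i$. When $s_i\ne0$ we have $W_i^*=\psi_{s_i}(x_i)$. Also
$$0\le\psi_\sigma(z)\le\frac Kn|z|^2,\qquad|\psi_\sigma(z)-\psi_\sigma(z')|\le\frac Kn(|z|+|z'|)|z-z'|.\tag{7}$$

### Step 1. Concentration

We prove
$$\mathbb E\big(\psi_{s_i}(x_i)-\bar\psi_{s_i}\big)^2\le C/n.\tag{8}$$
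The difficulty is that $s_i$ depends on all of $x_i$. We replace it by a function of at most $k+1$ linear forms in $x_i$.

Put $a=x_i^Tb^{(i)}$, $\phi(\sigma)=\sigma\psi_\sigma(x_i)$ and $\bar\phi(\sigma)=\sigma\bar\psi_\sigma$. Both functions vanish at $0$, are nondecreasing, and are $\Lambda$-Lipschitz with $\Lambda=C(1+|x_i|^2/n)$.

The score $s_i$ is the zero of $\sigma\mapsto\sigma-\ell_i'(a-\phi(\sigma))$. Let $\sigma_*$ be the zero of $\sigma\mapsto\sigma-\ell_i'(a-\bar\phi(\sigma))$. Both maps have slopes in $[1,1+\Lambda]$ and equal $-\ell_i'(a)$ at $0$. Hence
$$\max(|s_i|,|\sigma_*|)\le|\ell_i'(a)|\le(1+\Lambda)|s_i|,\qquad |s_i-\sigma_*|\le|\phi(\sigma_*)-\bar\phi(\sigma_*)|.\tag{9}$$
Since $\phi-\bar\phi$ is $\Lambda$-Lipschitz, it follows that
$$|\psi_{s_i}(x_i)-\bar\psi_{s_i}|\le(1+\Lambda)^2\,|\psi_{\sigma_*}(x_i)-\bar\psi_{\sigma_*}|.\tag{10}$$

Condition on the other rows. Write $x_i=\xi+x^\perp$, where $\xi$ is the projection of $x_i$ onto $U+\mathbb Rb^{(i)}$. Then $\sigma_*=\sigma_*(\xi)$, and all moments of $|\xi|$ are bounded. By (7),
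$$\sup_\sigma|\psi_\sigma(x_i)-\psi_\sigma(x^\perp)|\le2K|x_i||\xi|/n,\tag{11}$$
and the right side has $L^4$ norm at most $C/\sqrt n$. Define
$$Y(\xi',x^\perp)=\sqrt n\,\big|\psi_{\sigma_*(\xi')}(x^\perp)-\bar\psi_{\sigma_*(\xi')}\big|.$$
By Lemma 5(1), (7) and (11), $\mathbb EY(\xi',x^\perp)^4\le C$ for every fixed $\xi'$.

By Lemma 5(3), the conditional density of $\xi$ given $x^\perp$ is at most $C$. With $\omega(\xi)=(1+|\xi|)^{-k-2}$, this gives
$$\mathbb E[Y(\xi,x^\perp)^4\omega(\xi)]\le C\int\omega(\xi')\,\mathbb EY(\xi',x^\perp)^4\,d\xi'\le C.$$
By Hölder, $\mathbb EY(\xi,x^\perp)^3\le(\mathbb EY^4\omega)^{3/4}(\mathbb E\omega^{-3})^{1/4}\le C$. Combining this with (10), (11) and the moments of $\Lambda$ proves (8).

### Step 2. Identification of the mean

We prove
$$\sum_i\mathbb E\big[1_{s_i\ne0}(\bar\psi_{s_i}-\gamma_i)^2\big]\le C.\tag{12}$$
Here $\bar\psi$ is the function associated with the index $i$.

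Let $\tau=\tau(z)$ be given by Lemma 5(4), and put $\nu=\|\tau\|_F/\sqrt n$, so that $\mathbb E\nu^2\le C$. Apply Lemma 5(4) to $f(z)=(\tilde b(0)-\tilde b(s_iz))/s_i$, with $X$ fixed. Since $|(\mathbb Ez)^T\mathbb E_zf(z)|\le C/\sqrt n$,
$$\bar\psi_{s_i}-\gamma_i=\mathbb E_zT+O(n^{-1/2}),\qquad T=\operatorname{tr}\big[\tau(\tilde A(s_iz)-\hat A)\big].\tag{13}$$
We have $|T|\le C\nu$. So restricting to $|z|\le C_0\sqrt n$ changes $\mathbb E_zT$ by $O(n^{-1/2})$.

Fix such a $z$ and a slice with $\kappa>0$. Slices with $\kappa=0$ have $s=0$ and contribute nothing. In this step, $\lesssim$ hides a factor $C\chi^C$. Put
$$\epsilon_i=|s_i|/\kappa+n^{-1/2}.$$

**A vector field.** Let $b^z=\tilde b(X,s_i(X)z)$, and let $s^z$ be its score vector, with $i$-th entry zero. Define
$$\eta=\hat b-b^z,\qquad F(X)=s\,(P\tau\eta)^T\in\mathcal E.$$
This field is locally Lipschitz on the slice. By (4) and (5),
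$$\sqrt n|\eta|+|s^z-s|\lesssim|s_i|,\qquad |s|+|s^z|+\sqrt n(|\hat b|+|b^z|)\lesssim\kappa.$$
Apply (4) again, first to $(\hat b,s)$ and then to $b^z$ with $h=ds_i[E]z$. This gives
$$|ds[E]|+\sqrt n\,|d\eta[E]|\lesssim\frac{\kappa}{\sqrt n}\|E\|_F.\tag{14}$$
Therefore $|\tau\eta|\lesssim\nu|s_i|$, $\|\nabla s\|_F\lesssim\kappa$, and $\|\nabla(\tau\eta)\|_F\le\|\tau\|_F\|\nabla\eta\|\lesssim\nu\kappa/\sqrt n$. By the product rule,
$$\|F\|_F+\|\nabla F\|_F\lesssim\kappa^2\nu\epsilon_i.\tag{15}$$

**Its divergence.** Let $(u_j)$ be an orthonormal basis of $U^\perp$. Computing in the basis $(e_lu_j^T)$ of $\mathcal E$ gives
$$\operatorname{div}F-\langle\rho(X),F\rangle=\zeta^T\tau\eta+\operatorname{tr}(\tau\Gamma),\tag{16}$$
where
$$\zeta=\sum_{l,j}ds_l[e_lu_j^T]\,u_j-P\rho(X)^Ts,\qquad \Gamma w=d\eta[s(Pw)^T].$$
By (14), $|\zeta|\lesssim\sqrt n\,\kappa$ and $\|\Gamma\|\lesssim\kappa^2/n$. The vector $\zeta$ does not depend on $z$. So Lemma 5(4) yields
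$$\mathbb E_z\big[1_{|z|\le C_0\sqrt n}\,(\zeta^T\tau\eta)^2\big]\lesssim\frac{s_i^2}{n}\,\mathbb E_z|\tau^T\zeta|^2\lesssim\kappa^4\epsilon_i^2.\tag{17}$$

**The matrix $\Gamma$.** By the theorems of Rademacher and Fubini, $\tilde b$ is jointly differentiable at $(X,s_iz)$ for almost every $(X,z)$ with $s_i\ne0$.

Let $E=sw^T$, where $w\perp U$, $w\perp b^z$ and $ds_i[E]=0$. By (4),
$$\tilde b(X+rE,\ s_iz-rE^Ts^z)=b^z\qquad\text{for all }r\in\mathbb R.$$
Differentiating gives $db^z[E]=-(s^Ts^z)\tilde Aw$, where $\tilde A=\tilde A(s_iz)$. Together with (H2), this shows
$$\Gamma=|s|^2(\tilde A-\hat A)+s^T(s^z-s)\,\tilde A+\Gamma',$$
with $\operatorname{rank}\Gamma'\le2k+4$ and $\|\Gamma'\|\lesssim\kappa^2/n$. Since $\|\tilde A\|_F\le C/\sqrt n$,
$$\big|\operatorname{tr}(\tau\Gamma)-|s|^2T\big|\lesssim\kappa^2\nu\epsilon_i.\tag{18}$$

**Conclusion.** Apply (3) to $F$ on the slice and use (15)–(18). Divide by $\kappa^4$, and average over $z$ and the slices. We obtain
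$$\mathbb E\Big[1_{s_i\ne0,\ |z|\le C_0\sqrt n}\ \frac{|s|^4}{\kappa^4}\,T^2\Big]\le C\,\mathbb E[1_{\kappa>0}\,\chi^C\epsilon_i^2].$$
By (5), $\sum_i\epsilon_i^2\le C\chi^2$, so the right sides sum to at most $C$.

On $\{\chi\le C_0\}$, (5) gives $|s|/\kappa\ge1/C$. Jensen's inequality and (13) then bound the part of (12) on this event. The complement contributes at most $Cn\,\mathbb P(\chi>C_0)\le C$, because $0\le\bar\psi_\sigma,\gamma_i\le C$. This proves (12), and (8) and (12) prove (a). ∎

**Remark 8.** Property (H2) was used only in the pointwise estimate (18). If it holds only on an event, the proof gives (a) with the indicator of that event.

## 4. The ALO weights: proof of Theorem 1(b) and (c)

### 4.1 Exchanging the design with an independent copy

The fit is constant on affine subspaces of codimension $O(n)$, an observation used in [10] and [1]. We use these subspaces to build a change of variables.

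**Proposition 9.** Let $Z$ be an independent copy of $X$, and let $\mathcal G=\{\chi(X)\le C_0,\ \chi(Z)\le C_0\}$. There is a matrix $Z'=Z'(X,Z)$ with
$$\operatorname{rank}(Z'-X)\le k+2,\qquad\|Z'-X\|\le2\|X-Z\|,$$
such that for every Borel function $H\ge0$,
$$\mathbb E[1_{\mathcal G}\,H(\Theta(X),Z')]\le e^{Cn}\,\mathbb E\,H(\Theta(X),Z).\tag{19}$$

*Proof.* Let $Q_X$ project onto $s^\perp$, and let $P_X$ project onto $(U+\mathbb R\hat b)^\perp$. Then $\Pi_XE=Q_XEP_X$ is the orthogonal projection onto
$$\mathcal K_X=\{E\in\mathcal E:E^Ts=0,\ E\hat b=0\}.$$
By (4), $\Theta$ is constant on $X+\mathcal K_X$. Define
$$\Delta=(X-Z)-\Pi_X(X-Z),\qquad X'=Z+\Delta,\qquad Z'=X-\Delta.$$
The rank and norm bounds follow from $E-Q_XEP_X=(I-Q_X)E+Q_XE(I-P_X)$. Since $X'=X+\Pi_X(Z-X)$, we have $\Theta(X')=\Theta(X)$.

*Densities.* Let $\pi$ be the density of $X$. On $\mathcal G$, the matrix $\Delta$ has bounded rank and norm $O(\sqrt n)$. So (A1) gives
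$$\log\frac{\pi(Z)}{\pi(X')}\le\langle\rho(Z),\Delta\rangle+\frac K2\|\Delta\|_F^2\le Cn.$$
In the same way, $\pi(X)\le e^{Cn}\pi(Z')$.

*Jacobian.* Fix $S=X+Z=X'+Z'$ and a slice. Then
$$X'=\mathcal T(X):=X+N(X),\qquad N(X)=\Pi_X(S-2X).$$
Because $\Pi_{X'}=\Pi_X$, the map $\mathcal T$ is an involution of the slice. It preserves the open set $\{\hat b\notin U\}$ and its complement.

By (5), $s$ vanishes either everywhere or nowhere on the slice, so $Q_X$ is locally Lipschitz. The projection $P_X$ is locally Lipschitz on the open set and equals $P$ on its complement. Thus, on each of the two pieces, $\mathcal T$ agrees with a locally Lipschitz map defined on an open set. Derivatives below refer to that map.

Define a seminorm on $\mathcal E$ by
$$[E]^2=\frac Kn|E^Ts|^2+|E\hat b|^2.$$
Its kernel is $\mathcal K_X$, which has codimension at most $n+p$ in $\mathcal E$. On $\mathcal K_X$ we have $d\mathcal T=-I$, because $\Pi$ is constant on $X+\mathcal K_X$.

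The identities $N^Ts=0$ and $N\hat b=0$ hold on each piece. A Lipschitz function has zero derivative almost everywhere on its zero set. Hence, almost everywhere,
$$dN[E]^Ts=-N^Tds[E],\qquad dN[E]\,\hat b=-N\,d\hat b[E].$$
By (4),
$$[\,dN[E]\,]^2\le\frac Kn\|N\|^2\Big(|ds[E]|^2+\frac nK|d\hat b[E]|^2\Big)\le\frac Kn\|N\|^2[E]^2.$$
So the map induced by $d\mathcal T$ on $\mathcal E/\mathcal K_X$ has norm at most $1+\sqrt{K/n}\,\|N\|$. It follows that
$$|\det d\mathcal T(X)|\le\big(1+\sqrt{K/n}\,\|S-2X\|\big)^{n+p}.\tag{20}$$

*Change of variables.* On $\mathcal G$ we have $\|S-2X'\|\le C_1\sqrt n$. Put
$$h_S(Y)=1\{\|S-2Y\|\le C_1\sqrt n\}\,H(\Theta(Y),S-Y)\,\pi(Y)\pi(S-Y).$$
By the density bounds, the left side of (19) is at most $e^{Cn}\iint h_S(\mathcal TX)\,dX\,dS$. On each piece of each slice, the area formula, the involution property and (20) give
$$\int h_S(\mathcal TX)\,dX=\int h_S(Y)\,|\det d\mathcal T(Y)|\,dY\le e^{Cn}\int h_S(Y)\,dY.$$
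Integrating over the slices and over $S$ proves (19). ∎

### 4.2 Concentration for fixed curvatures

Fix deterministic $B$ and diagonal $D$, with $0\preceq B\preceq(K/n)I$ and $0\preceq D\preceq I$. For a matrix $Z$ with rows $z_i^T$, define
$$A(Z)=(I+BZ^TDZ)^{-1}B,\qquad h_i=z_i^TAz_i,\qquad\gamma_i=\operatorname{tr}(\Sigma_iA).$$
As in [1], consider the remainders $r_i=h_i-\gamma_i(1-d_ih_i)$.

Let $A_{-i}$ be $A$ with $d_i$ replaced by $0$. The resolvent identity $A-A_{-i}=-d_iAz_iz_i^TA_{-i}$ gives
$$W_i=z_i^TA_{-i}z_i\in[0,K|z_i|^2/n],\qquad W_i-\gamma_i=(1+d_iW_i)\,r_i.\tag{21}$$

Let $Z$ have the law of $X$. Given the other rows, $W_i$ has mean $\operatorname{tr}(\Sigma_iA_{-i})+O(1/n)$. By Poincaré, its variance is at most $4K\,\mathbb E|A_{-i}z_i|^2\le C/n$. The matrix $A-A_{-i}$ has rank at most one and norm at most $K/n$. Therefore
$$\mathbb E\,r_i(Z)^2\le C/n.\tag{22}$$

For $\alpha\in\{1,2\}$, let $|\cdot|_\alpha$ be the $\ell_\alpha$ norm and $\|\cdot\|_\alpha$ the Schatten norm. Let $\mathcal B=\{Z:\|Z\|\le5C_0\sqrt n\}$. For $Y,Z\in\mathcal B$, the identity
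$$A(Z)-A(Y)=A(Z)(Y^TDY-Z^TDZ)A(Y)$$
gives $\|A(Z)-A(Y)\|_\alpha\le Cn^{-3/2}\|Z-Y\|_\alpha$. Also
$$|h(Z)-h(Y)|_\alpha\le\|ZA(Z)Z^T-YA(Y)Y^T\|_\alpha,\qquad|\gamma(Z)-\gamma(Y)|_\alpha\le Cn\|A(Z)-A(Y)\|_\alpha.$$
Since $h_i$ and $\gamma_i$ are bounded on $\mathcal B$, there is a constant $L$ with
$$\sqrt n\,|r(Z)-r(Y)|_\alpha\le L\|Z-Y\|_\alpha\qquad(Y,Z\in\mathcal B).\tag{23}$$

Define
$$\Psi(Z)=\inf_{Y\in\mathcal B}\big\{\sqrt n\,|r(Y)|_\alpha+L\|Z-Y\|_\alpha\big\}.$$
This function is $L$-Lipschitz for $\|\cdot\|_\alpha$ and equals $\sqrt n|r|_\alpha$ on $\mathcal B$. It is at most $Cn^{3/2}\chi(Z)$ everywhere. By (22) and Lemma 5(2), $\mathbb E\Psi(Z)\le Cn^{1/\alpha}$.

- For $\alpha=1$, $\Psi$ is $L$-Lipschitz in each row. Reveal the rows one at a time and apply Lemma 5(1) to each martingale difference. This gives $\mathbb Ee^{(\Psi-\mathbb E\Psi)/C}\le2^n$.
- For $\alpha=2$, assume (LS). Tensorization and Herbst's argument [14, Chapter 5] give $\mathbb P(\Psi>\mathbb E\Psi+u)\le e^{-u^2/C}$.

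In both cases, for every $M$ there is $C_M$, independent of $B$ and $D$, such that
$$\mathbb P\big(Z\in\mathcal B,\ |r(Z)|_\alpha>C_Mn^{1/\alpha-1/2}\big)\le e^{-Mn}.\tag{24}$$

### 4.3 Conclusion

By (H1), the actual $B$ and $D$ are functions of $\Theta(X)$. Apply (19) with $H$ the indicator of the event in (24). Take $M$ to be the constant in (19) plus one.

On $\mathcal G$, both $X$ and $Z'$ lie in $\mathcal B$, and $\|X-Z'\|_\alpha\le C\sqrt n$. By (21) and (23), outside an event of probability $Ce^{-\sqrt n/C}$,
$$|W-\gamma|_\alpha\le C|r(X)|_\alpha\le C|r(Z')|_\alpha+C\le Cn^{1/\alpha-1/2},\qquad\max_i|W_i-\gamma_i|\le C.$$
On the exceptional event, use $|W_i-\gamma_i|\le C\chi^2$ and Cauchy–Schwarz. The case $\alpha=1$ proves (b), and the case $\alpha=2$ proves (c). ∎

## 5. Proof of Corollary 2

For a random vector $v$, write $\|v\|_{(r)}=(\frac1n\sum_i\mathbb E|v_i|^r)^{1/r}$. Put $a_i=x_i^Tb^{(i)}$ and $m_1=m+\varepsilon/2$.

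As in (5), $|b^{(i)}|\le C\chi\kappa/\sqrt n$. The inequalities of Jensen and Hölder give $\mathbb E|b^{(i)}|^{m_1}\le C$. Since $x_i$ is independent of $b^{(i)}$, Lemma 5(1) gives $\|a\|_{(m_1)}\le C$. By (9), $|s_i|\le|s_i^0|+|a_i|$, so $\|s\|_{(m_1)}\le C$.

All three weights lie in $[0,C\chi^2]$. Therefore
$$|\mathrm{ALO}-\mathrm{LOO}|\le\frac1n\sum_i\omega_i|W_i-W_i^*|,\qquad \omega_i=|s_i|(1+2|a_i|+C\chi^2|s_i|),$$
and $\|\omega\|_{(m/2)}\le C$ by Hölder. The same inequality holds for MF with $\gamma_i$ in place of $W_i$.

Cauchy–Schwarz and (a) give the bound for MF. With (c), they give the bound for ALO under (LS).

Without (LS), take $r=m/(m-2)\in(1,2]$. Parts (a) and (b) give
$$\|W-W^*\|_{(r)}\le Cn^{-1/(2r)}=Cn^{-1/2+1/m},$$
and Hölder's inequality applies. For bounded scores and 1-Lipschitz $g_i$, take $\omega_i=1$ and $r=1$. ∎

## 6. Proof of Theorem 3

We treat most of the observations as part of the penalty. We may assume $n$ is large, since otherwise $\Omega_0=\emptyset$ is allowed.

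**The event $\Omega_0$.** Call $J\subset\{1,\dots,n\}$ *large* if $|J|\ge(1-\delta/2)n$. In this section $X_J$ is the submatrix with rows in $J$.

For a unit vector $\theta$, the variables $x_l^T\theta$ are independent. Their densities are at most $\sqrt K$ by Lemma 5(3). So for large $J$,
$$\mathbb P(|X_J\theta|\le2C_0\epsilon\sqrt n)\le C^n\epsilon^{(1-\delta/2)n}.$$
A union bound over $J$ and the $\epsilon$-net gives probability at most $C^n\epsilon^{\delta n/2}$. This is at most $e^{-n}$ for a small constant $\epsilon$. Hence, with $c=C_0\epsilon$, the event
$$\Omega_0=\big\{\|X\|\le C_0\sqrt n,\ \ |X_J\theta|\ge c\sqrt n|\theta|\text{ for all }\theta\in\mathcal D\text{ and all large }J\big\}$$
has the required probability.

**A strongly convex penalty for each block.** Partition the indices into at most $C$ blocks of size between $\delta n/16$ and $\delta n/4$. It suffices to prove the bounds with the sums restricted to one block $\mathcal I$. Let $\mathcal O$ be its complement, and condition on $X_{\mathcal O}$.

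We may assume that $\|X_{\mathcal O}\|\le C_0\sqrt n$ and that the lower bound in $\Omega_0$ holds for all large $J\subset\mathcal O$. Otherwise $1_\Omega=0$. Put
$$R_{\mathcal I}(b)=R(b)+\sum_{l\in\mathcal O}\ell_l(x_l^Tb).$$

Let $b,b_0\in\mathcal C$. If $\beta$ is constant, take $J=\mathcal O$. Otherwise remove from $\mathcal O$ the indices with $\max(|x_l^Tb|,|x_l^Tb_0|)>M$. There are at most $2C_0^2K^2n/M^2\le\delta n/4$ of them, for a large constant $M$.

In both cases the resulting set $J$ is large. For $l\in J$, we have $\ell_l''\ge\beta(M)$ between $x_l^Tb_0$ and $x_l^Tb$. With $\mu=c^2\beta(M)$, every $q_0\in\partial R_{\mathcal I}(b_0)$ therefore satisfies
$$R_{\mathcal I}(b)\ge R_{\mathcal I}(b_0)+q_0^T(b-b_0)+\frac{\mu n}2|b-b_0|^2.\tag{25}$$
For the same reason,
$$\sum_{l\in\mathcal O}\ell_l''(x_l^Tb)(x_l^T\theta)^2\ge\mu n|\theta|^2\qquad(b\in\mathcal C,\ \theta\in\mathcal D).\tag{26}$$

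For $b\in\mathbb R^p$, let $\bar R(b)$ be the supremum of the right side of (25) over $b_0\in\mathcal C$ and $q_0\in\partial R_{\mathcal I}(b_0)$. This is the standard convex interpolation formula; see [17]. The function $\bar R$ is closed and $\mu n$-strongly convex. By (25), on $\mathcal C$ we have $\bar R=R_{\mathcal I}$ and $\partial R_{\mathcal I}\subset\partial\bar R$.

Consider the *block problem*, with observations $\mathcal I$ and penalty $\bar R$, and call its fit $\bar b$. By the optimality conditions, on $\Omega$ its full and leave-one-out fits equal $\hat b$ and $b^{(i)}$, $i\in\mathcal I$. This also proves uniqueness in $\mathcal C$.

After the shift in Section 1.3, the arguments of Sections 3 and 4 apply to the block problem with larger constants. It remains to check (H1), and to check (H2) on $\Omega$. Below, $s$, $D$ and $q=n\bar b-X^Ts$ are computed at $\bar b$. They are functions of the statistic $\Theta$ of the block problem.

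**Property (H1).** Write $B=B(q)$ and $H_{\mathcal O}=X_{\mathcal O}^TD_{\mathcal O}X_{\mathcal O}$. If $\bar b\in\mathcal C$ and $\operatorname{ran}B\subset\mathcal D$, put
$$B_{\mathcal I}=B^{1/2}\big(I-nB+B^{1/2}H_{\mathcal O}B^{1/2}\big)^{-1}B^{1/2}=(I+B(H_{\mathcal O}-nI))^{-1}B.$$
Otherwise put $B_{\mathcal I}=0$.

By (26), the first matrix being inverted dominates $I-nB+\mu nB$. That matrix is positive definite and dominates $\mu nB$. So $0\preceq B_{\mathcal I}\preceq I/(\mu n)$. On $\Omega$,
$$I+B(X^TDX-nI)=\big(I+B(H_{\mathcal O}-nI)\big)\big(I+B_{\mathcal I}X_{\mathcal I}^TD_{\mathcal I}X_{\mathcal I}\big).$$
Hence (2) is well defined there and equals $(I+B_{\mathcal I}X_{\mathcal I}^TD_{\mathcal I}X_{\mathcal I})^{-1}B_{\mathcal I}$. This last matrix satisfies (H1).

**Property (H2).** Let $G=\nabla(R+\frac n2|\cdot|^2)^*$. On a slice of the block problem, $\bar b$ and $G(q)$ are locally Lipschitz and agree on $\Omega$. Their derivatives therefore agree almost everywhere on $\Omega$.

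At such points, (6) holds for the perturbation $s_{\mathcal I}w^T$ of $X_{\mathcal I}$, with $|s|^2$ replaced by $|s_{\mathcal I}|^2$ and $X^TDX$ replaced by $X^TDX-nI$. The rest of the proof of Lemma 7 uses only (6), so (H2) follows.

Remark 8 and Section 4 now give the three bounds for the block. ∎

## 7. Proof of Proposition 4

For $\epsilon>0$, define $R$ by its conjugate
$$R^*(q)=\frac1{3n}\sum_{j=1}^n\big(q_j^2-\epsilon^2\cos(q_j/\epsilon)\big).$$
Then
$$G_j(q)=\frac{2q_j+\epsilon\sin(q_j/\epsilon)}{3n},\qquad B(q)=\operatorname{diag}\Big(\frac{2+\cos(q_j/\epsilon)}{3n}\Big).$$
So $R$ is smooth and separable, is minimized at $G(0)=0$, and satisfies $nI\preceq\nabla^2R\preceq3nI$.

Here $s_i=-1$, $D=0$, $q=\sum_lx_l$ and $b^{(i)}=G(q-x_i)$. Therefore
$$\mathrm{LOO}-\mathrm{ALO}=\frac1{3n^2}\sum_{i,j}\Big[x_{ij}^2\cos\frac{q_j}\epsilon+\epsilon x_{ij}\Big(\sin\frac{q_j-x_{ij}}\epsilon-\sin\frac{q_j}\epsilon\Big)\Big].\tag{27}$$

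For Rademacher entries, take $\epsilon=1/(2\pi)$. Every sine is $0$ and every cosine is $1$, so (27) equals $1/3$.

For Gaussian entries, take $\epsilon=1/n$. The sine terms contribute at most $1/n$ in $L^1$. The remaining part of (27) is $\frac1{3n}\sum_jY_j$, where
$$Y_j=\Big(\frac1n\sum_ix_{ij}^2\Big)\cos(nq_j).$$
The $Y_j$ are iid with bounded fourth moments. Their variance tends to $1/2$, because the first factor tends to $1$ in $L^2$ and $q_j\sim N(0,n)$.

With $S=\sum_j(Y_j-\mathbb EY_j)$, Hölder's inequality gives
$$2\,\mathbb E\Big|\sum_jY_j\Big|\ge\mathbb E|S|\ge\frac{(\mathbb ES^2)^{3/2}}{(\mathbb ES^4)^{1/2}}\ge c\sqrt n.$$
This proves the lower bound. ∎

## 8. What is not proved

Assumption (A1) excludes nonsmooth densities such as the uniform and Laplace laws. Proposition 4 shows that some regularity of the design is needed for arbitrary penalties. It does not show that (A1) is minimal, and it does not rule out discrete designs for a particular penalty such as the Lasso. I do not know whether Theorem 1(c) holds without (LS). Nondifferentiable losses are not covered.
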